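\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Width and optimal sweepouts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Take a smooth Riemannian metric on the $2$-sphere and pull a closed curve over the sphere, beginning and finishing with a point curve. The width $W$ is the infimum, over all such sweepouts, of the largest energy $E$ of a slice. The main theorem of Colding and Minicozzi in \cite{CM} produces a sequence of sweepouts, with largest energy tending to $W$, whose almost maximal slices are close to closed geodesics. We show that a single sweepout does the work of the whole sequence, with a sharp estimate; see Theorem \ref{t:main} below:

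\begin{quote}
If the Gauss curvature is at most $K$, then there is a sweepout by smooth curves $\gamma_t$, all of which satisfy
\begin{equation}\label{e:main}
\int_{\Sp^1}|\nabla_{\gamma_t'}\gamma_t'|^2\le \frac{K\,W}{2\pi}\,\bigl(W-E(\gamma_t)\bigr)\,.
\end{equation}
In particular, the infimum defining $W$ is attained, and every slice of energy $W$ is a closed geodesic.
\end{quote}

\noindent
The constant cannot be lowered on the round sphere. No nondegeneracy or curvature sign is assumed. The difficulty is that nothing controls how a minimizing sequence of sweepouts depends on $t$, and the sublevel sets of the energy of a smooth metric need not be locally connected.

One might expect the same for the $(n-1)$-parameter sweepouts of an $n$-sphere that are used in \cite{CM}. This is false for every $n\ge 3$: Theorem \ref{t:ex} gives a smooth metric for which each sweepout has a slice of energy strictly above $W$. Thus the sequence in \cite{CM} can always be replaced by one sweepout precisely when $n=2$.

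Theorem \ref{t:gen} describes what remains true on any closed manifold, with any number $k$ of parameters and with $K>0$ a strict upper bound for the sectional curvature. Inequality \eqref{e:main} can always be achieved with $W$ replaced by any larger number. It can be achieved with $W$ itself whenever the width is attained. We show that this is the case if each closed geodesic of energy $W$ has nullity at most one or index at least $k$, and also if the metric is real analytic. We do not decide whether the width of a smooth surface is always attained when $k\ge2$.

Sweepouts by curves originate with Birkhoff, \cite{B}. The theorem of \cite{CM} was extended to Alexandrov spaces by Lin, \cite{L}. Lin and Wang, \cite{LW}, reproved it using the harmonic map heat flow and obtained $C^{1,\alpha}$ closeness. We use their flow; their proof already bounds the tension by an unspecified constant times the drop in energy. All of these results concern sequences. Chambers and Liokumovich, \cite{CL}, make a sweepout of the $2$-sphere simple while keeping a strict length bound, which does not address whether the infimum is attained. Sweepouts that do attain the width have been built, under curvature or instability assumptions, by shortening both sides of a min-max critical point; see \cite{CC} for convex surfaces and theorem 3.1 of \cite{HK} for $2$-spheres in $3$-spheres.

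Several ingredients below are classical. The use of the simplicity of a lowest eigenvalue at a degenerate mountain pass is due to Hofer, \cite{H}, and general position arguments for index bounds go back to Lazer and Solimini, \cite{LS}. Attainment for analytic metrics is a direct consequence of a theorem of \L ojasiewicz, \cite{Lo}. The counterexample rests on the fact that a solenoid is connected but has non-trivial reduced Steenrod homology in degree zero, \cite{St}; we prove the version that we need.

\section{Existence of optimal sweepouts by curves}\label{s:exist}

Throughout, $M\subset\RR^N$ is a smooth closed Riemannian manifold with sectional curvature at most $K$, where $K>0$. Let $\Lambda$ be the space of $W^{1,2}$ maps from $\Sp^1=\RR/2\pi\ZZ$ to $M$, with the distance given by the $W^{1,2}$ norm, and set $E(\gamma)=\int_{\Sp^1}|\gamma'|^2$. The index of a closed geodesic is its Morse index for $E$. Its nullity is the dimension of the space of periodic \emph{normal} Jacobi fields.

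\subsection{The width}

Let $\cP$ be a compact polyhedron of dimension $k\ge1$ and $\partial\cP$ a subpolyhedron, possibly empty. A \emph{sweepout} is a continuous map $t\mapsto\sigma_t$ from $\cP$ to $\Lambda$ that takes $\partial\cP$ to point curves. The width of a homotopy class $\Omega$ of sweepouts is
\begin{equation}
W=\inf_{\sigma\in\Omega}\,\max_{t\in\cP}\,E(\sigma_t)\,.
\end{equation}
We assume that $W>0$. A sweepout in $\Omega$ is \emph{optimal} if it attains this infimum. A slice is \emph{high} if its energy is strictly greater than $W$. The closed geodesics of energy $W$ form a compact set $\cG\subset\Lambda$.

When $M$ is an $n$-sphere and $\cP$ is the closed ball $B^{n-1}$, collapsing the circles over $\partial\cP$ turns a sweepout into a map $\Sp^n\to M$. The class of degree one is the \emph{Birkhoff class}.

Giving every slice constant speed preserves $\Omega$ and lowers the energy of each slice that it changes; see Appendix \ref{a:rep}.

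\subsection{Tightening by the heat flow}

For a smooth closed curve $\gamma$, put $\tau=\nabla_{\gamma'}\gamma'$ and
\begin{equation}
E_2(\gamma)=\int|\tau|^2\,,\qquad
\mu(\gamma)=\inf_{\int|V|^2=1}\int\Bigl(|\nabla_{\gamma'}V|^2-\langle R(V,\gamma')\gamma',V\rangle\Bigr)\,,
\end{equation}
where $V$ ranges over vector fields along $\gamma$. The function $\mu$ is continuous in the $C^2$ topology, and $\mu(\gamma)\ge-K\sup|\gamma'|^2$. Given $\lambda>0$, we call $\gamma$ \emph{$\lambda$-tight} if
\begin{equation}
E_2(\gamma)\le\kappa\,(\lambda-E(\gamma))\,,\qquad\text{where }\kappa=\frac{K\lambda}{2\pi}\,.
\end{equation}
A sweepout is $\lambda$-tight if $t\mapsto\gamma_t$ is continuous into $C^\infty$ and all of its slices are $\lambda$-tight.

We use the heat flow $\partial_su=\tau(u)$. By sections 2 and 3 of \cite{LW}, it has a unique solution for all $s\ge0$ from any initial curve in $\Lambda$, and it acts on sweepouts, preserving their homotopy classes. For $s>0$ the solution is smooth, with derivative bounds depending only on $M$, $s$ and the initial energy. Hence, for $s>0$, it depends continuously in $C^\infty$ on $s$ and on the initial curve. From $\nabla_s\tau=\nabla_\theta\nabla_\theta\tau+R(\tau,u')u'$ and direct differentiation,
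\begin{equation}\label{e:evol}
(\partial_s-\partial_\theta^2)|u'|^2=-2|\tau|^2\,,\qquad
\frac{dE}{ds}=-2E_2\,,\qquad
\frac{dE_2}{ds}\le-2\,\mu(u)\,E_2\,.
\end{equation}
In particular, the flow strictly lowers the energy of any curve that is not a closed geodesic or a point.

\begin{Lem}\label{l:tight}
Let $\sigma$ be a sweepout by constant speed curves of energy at most $\lambda$. Suppose that whenever $\sigma_{t_0}$ is a closed geodesic of energy $\lambda$, one of the following holds:
\begin{itemize}
\item[(a)] $\mu(\sigma_{t_0})>-\kappa$.
\item[(b)] $\sigma_t$ is smooth and $\lambda$-tight for all $t$ near $t_0$.
\end{itemize}
Then the heat flow makes $\sigma$ $\lambda$-tight in finite time.
\end{Lem}

\begin{proof}
Let $u_t(s)$ be the flow of $\sigma_t$. As $s\to0$, $|u_t'|^2$ converges in $L^1$ to a constant that is at most $\lambda/2\pi$. Comparison with the linear heat equation, using \eqref{e:evol}, gives $|u_t'|^2\le\lambda/2\pi$ for all $s$. Thus $\mu(u_t)\ge-\kappa$, and $E_2+\kappa E$ is non-increasing. So a slice that is $\lambda$-tight stays so. By compactness of $\cP$, it suffices to find, for each $t_0$, one time at which all slices near $t_0$ are $\lambda$-tight. In case (b), time zero works.

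If $\sigma_{t_0}$ is not a closed geodesic of energy $\lambda$, then $E(u_{t_0}(1))<\lambda$. Since $E_2$ is integrable in time, there is $s\ge1$ at which $E_2<\kappa(\lambda-E)$. This strict inequality persists for $t$ near $t_0$.

In case (a), choose $\kappa'\in(0,\kappa)$ with $\mu(\sigma_{t_0})>-\kappa'$, and then $T$ with $1-e^{-2\kappa'T}\ge\kappa'/\kappa$. The curve $\sigma_{t_0}$ does not move. Hence, for $t$ near $t_0$, we have $\mu(u_t)>-\kappa'$ and $dE_2/ds\le2\kappa'E_2$ on $[1,1+T]$. Therefore
\[
\lambda-E(1+T)\ge2\int_1^{1+T}E_2\,ds\ge\frac{1-e^{-2\kappa'T}}{\kappa'}\,E_2(1+T)\ge\frac{E_2(1+T)}{\kappa}\,.\qedhere
\]
\end{proof}

\begin{Cor}\label{c:seq}
For each $\lambda>W$, the class $\Omega$ contains a $\lambda$-tight sweepout. Given $\epsilon>0$, its high slices lie within $\epsilon$ of $\cG$ if $\lambda$ is close enough to $W$.
\end{Cor}

\begin{proof}
Apply Lemma \ref{l:tight} to a constant speed sweepout with energies below $\lambda$. A high slice has $W<E\le\lambda$ and $E_2\le\kappa(\lambda-W)$. As $\lambda\to W$, such curves are bounded in $W^{2,2}$, so any sequence of them subconverges in $C^1$ to an element of $\cG$.
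\end{proof}

\subsection{Two local deformations}\label{ss:local}

We recall the splitting lemma of Gromoll and Meyer in its equivariant form; see \cite{GM1}, \cite{GM2} and chapter 4 of \cite{K}. It does not require the geodesic to be isolated. Suppose that $c\in\cG$ has index $i$, nullity $\nu$, and isotropy group $\ZZ_m$ for the action of $\Sp^1$ by rotating the parameter. Then there are
\begin{itemize}
\item a Hilbert space $\RR^i\oplus\RR^\nu\oplus\mathcal H$, with an orthogonal action of $\ZZ_m$ on each summand,
\item a ball $D=\{|p|<3r\}$ in this space, and
\item a smooth equivariant embedding $\psi:D\to\Lambda$ onto a hypersurface that is transverse at $\psi(0)=c$ to the orbit of $c$,
\end{itemize}
with the following properties. The map $(\theta,p)\mapsto\psi(p)(\cdot+\theta)$ is a homeomorphism from $\Sp^1\times_{\ZZ_m}D$ onto an open tube about the orbit. On this tube, writing $p=(x,y,z)$,
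\begin{equation}\label{e:split}
E=W+F(p)\,,\qquad F(x,y,z)=-|x|^2+f(y)+|z|^2\,,
\end{equation}
where $f$ is smooth and $f(y)=O(|y|^3)$.

We may take $r$ as small as we like. So we assume that $\psi$ is Lipschitz, that $F$ is $1$-Lipschitz, that the tube contains no point curves, and that $\{|p|\le2r\}$ is closed in $\Lambda$. For small $|\theta|$, the pair $(\theta,p)$ gives continuous coordinates near $c$. Closed geodesics in the tube have $x=0$ and $z=0$.

The next two properties are established in Section \ref{s:prop}. Until then we take them for granted.
\begin{itemize}
\item[(1)] If $c\in\cG$ has nullity at most one or index at least $k$, then $c$ has an open neighborhood $U\subset\Lambda$ with the following property. For each $\eta>0$ there is $\delta>0$ such that, if all high slices of $\sigma\in\Omega$ are within $\delta$ of $\cG$, then there is $\tilde\sigma\in\Omega$, each of whose high slices is within $\eta$ of a high slice of $\sigma$ \emph{lying outside $U$}.
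\item[(2)] If $\Omega$ contains an optimal sweepout, then it contains one in which no slice of energy $W$ is a closed geodesic of index greater than $k$.
\end{itemize}

\subsection{Attaining the width}

\begin{Thm}\label{t:attain}
The class $\Omega$ contains an optimal sweepout in each of the following cases:
\begin{itemize}
\item[(i)] Every $c\in\cG$ has nullity at most one or index at least $k$.
\item[(ii)] The metric is real analytic.
\end{itemize}
\end{Thm}

\begin{proof}
In case (i), cover $\cG$ by neighborhoods $U_1,\dots,U_q$ given by (1), and put $\cG_j=\cG\setminus(U_1\cup\dots\cup U_j)$. We claim that for each $j$ and each $\epsilon>0$, some sweepout in $\Omega$ has all of its high slices within $\epsilon$ of $\cG_j$. For $j=0$ this is Corollary \ref{c:seq}. Since $\cG_{j-1}$ is compact, a curve outside $U_j$ that is sufficiently close to $\cG_{j-1}$ is within $\epsilon/2$ of $\cG_j$. (If $\cG_j$ is empty, this means that there is no such curve.) So (1), with $\eta=\epsilon/2$, gives the inductive step. As $\cG_q$ is empty, we end with a sweepout that has no high slices.

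In case (ii), fix $q$ so large that, on every curve of energy at most $W+1$, the arcs between $q$ equally spaced parameter values are much shorter than the injectivity radius. Replacing these arcs by minimizing geodesics preserves $\Omega$ and does not increase energy. The resulting polygons are described by their vertices $(p_1,\dots,p_q)\in M^q$, and their energy is the real analytic function $\frac{q}{2\pi}\sum\dist_M^2(p_j,p_{j+1})$. The polygons of energy at most $W$ thus form a compact semianalytic set $X$. Such a set can be triangulated, \cite{Lo}, and so is a retract of a neighborhood in $M^q$. For small $\epsilon$, the retraction is defined on all polygons of energy below $W+\epsilon$ and moves them arbitrarily little. It also fixes point curves. Composing it with a polygonal sweepout of energy below $W+\epsilon$ gives an optimal sweepout in $\Omega$.
\end{proof}

Case (i) includes all bumpy metrics. It also includes the Birkhoff class of an $n$-sphere with curvature in $(1/4,1]$. Indeed, there every closed geodesic has length at least $2\pi$ by Klingenberg's injectivity radius estimate, and hence index at least $n-1$ by comparison.

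\subsection{Maximal implies critical}

\begin{Thm}\label{t:gen}
Suppose that the sectional curvature of $M$ is strictly less than $K$, where $K>0$. Then $\Omega$ contains a $\lambda$-tight sweepout for every $\lambda>W$. If the width is attained, in particular in the cases of Theorem \ref{t:attain}, then $\Omega$ contains a $W$-tight sweepout $\gamma$ whose slices of energy $W$ are closed geodesics of index at most $k$.
\end{Thm}

\begin{proof}
The first claim is in Corollary \ref{c:seq}. For the second, take the sweepout from (2) and give its slices constant speed. The strict curvature bound gives $\mu(c)>-KW/2\pi$ for all $c\in\cG$, so Lemma \ref{l:tight} applies with $\lambda=W$. A $W$-tight curve of energy $W$ is a closed geodesic. A slice that still has energy $W$ was changed neither by the reparametrization nor by the flow, so its index is at most $k$.
\end{proof}

Since $\cP$ is compact, it follows that for all $j$ and $\epsilon>0$ there is $\delta>0$ such that any slice of $\gamma$ with energy above $W-\delta$ is $\epsilon$-close in $C^j$ to a closed geodesic of energy $W$ and index at most $k$.

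\section{The sharp estimate on the two-sphere}\label{s:two}

In this section $M$ is a $2$-sphere with Gauss curvature $K_M$, $\cP=[-1,1]$, $\partial\cP=\{\pm1\}$, and $\kappa=KW/2\pi$. The following is our main result. It allows $K=\max K_M$.

\begin{Thm}\label{t:main}
For every smooth metric on the $2$-sphere with $K_M\le K$, every non-trivial homotopy class of sweepouts contains a sweepout $\gamma$ with smooth slices such that, for all $t\in[-1,1]$,
\begin{equation}
\int_{\Sp^1}|\nabla_{\gamma_t'}\gamma_t'|^2\le\frac{K\,W}{2\pi}\,\bigl(W-E(\gamma_t)\bigr)\,.
\end{equation}
This sweepout is optimal, and its slices of energy $W$ are closed geodesics of index at most one. For the Birkhoff class of the round sphere with $K_M\equiv K$, no smaller constant is possible.
\end{Thm}

Call $c\in\cG$ \emph{extremal} if $K_M\equiv K$ along $c$. The extremal geodesics form a compact set, and each has index at least one. Every other $c\in\cG$ has $\mu(c)>-\kappa$. Near extremal geodesics we will need alternative (b) of Lemma \ref{l:tight}, and it is supplied by parallel curves.

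\begin{Lem}\label{l:par}
Let $c$ be extremal, with unit normal $\mathbf n$, and let $c_s$ be the constant speed reparametrization of $\exp_c(s\,\mathbf n)$. For small $|s|$, the curve $c_s$ is $W$-tight and $E(c_s)=W(1-Ks^2+O(s^4))$.
\end{Lem}

\begin{proof}
Scale the metric so that $W=2\pi$ and $\kappa=K$. In Fermi coordinates along $c$ the metric is $ds^2+J^2d\theta^2$, where $J_{ss}=-K_MJ$, and $J=1$, $J_s=0$ at $s=0$. Since $K_M$ is maximal along $c$, we have $K_M=K+O(s^2)$, and so $J=\cos(\sqrt K s)+O(s^4)$. Moreover, for small $|s|$,
\[
s\,\partial_s(J_s^2+KJ^2)=2s\,JJ_s\,(K-K_M)\le0\,,
\]
so that $J_s^2\le K(1-J^2)$.

The speed $v$ of $c_s$ is the average of $J$ over $\theta$. Thus $E(c_s)=2\pi v^2$ has the stated expansion. As $J-v=O(s^4)$, the average of $1/J$ is $1/v+O(s^8)$. The geodesic curvature of $c_s$ is $J_s/J$, so
\[
E_2(c_s)=v^3\int\frac{J_s^2}{J}\,d\theta\le Kv^3\int\Bigl(\frac1J-J\Bigr)d\theta=2\pi Kv^2(1-v^2)+O(s^8)\,.
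\]
Hence $\kappa(W-E(c_s))-E_2(c_s)\ge2\pi K(1-v^2)^2-O(s^8)$. This is non-negative for small $|s|$, since $1-v^2=Ks^2+O(s^4)$.
\end{proof}

\begin{Lem}\label{l:box}
An extremal geodesic $c$ of index one has a neighborhood $V\subset\Lambda$ with the following property. Any path in $V$ whose ends have energy at most $W$ is homotopic, with ends fixed, to a path whose interior slices have energy less than $W$, except possibly for one passage through $c$ along the curves $c_s$.
\end{Lem}

\begin{proof}
Use the coordinates $(\theta,x,y,z)$ of \eqref{e:split}, with $x\in\RR$. Let $V$ be the box $|x|<r$, $|(\theta,y,z)|<r'$, where $r'<r$ is so small that $f(y)+|z|^2<r^2$ on it. Let $q_\pm$ be the points $(0,\pm r,0,0)$. A point of $V$ with $E\le W$ and $\pm x\ge0$ can be joined to $q_\pm$ by first moving $x$ to $\pm r$ and then shrinking $(\theta,y,z)$ to zero. After the initial point, the energy on this path is less than $W$.

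The curves $c_s$ form a smooth family of smooth curves. By transversality and the implicit function theorem, their coordinates are smooth in $s$. Comparing \eqref{e:split} with the expansion in Lemma \ref{l:par} shows that $\frac{d}{ds}x(c_s)\ne0$ at $s=0$. So, for small $s_0$, the curves $c_{\pm s_0}$ lie in $V$ on opposite sides of $x=0$, and we can join $q_-$ to $q_+$ through the $c_s$ with $|s|\le s_0$. Concatenating these paths gives the lemma, since they all lie in the convex set $\overline V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The width of a non-trivial class is positive, since a sweepout by short curves can be contracted in convex balls. The second variation in the normal direction at $c\in\cG$ is given by the scalar operator $-\partial_\theta^2-K_M|c'|^2$ on periodic functions. The lowest eigenvalue of this operator is simple. Thus, if $c$ has index zero, then its nullity is at most one. So Theorem \ref{t:attain}(i) applies with $k=1$. Theorem \ref{t:gen}, used with any larger curvature bound, then gives an optimal sweepout $\sigma$ whose slices of energy $W$ are closed geodesics of index at most one.

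Let $T$ be the compact set of $t$ for which $\sigma_t$ is extremal. These slices have index exactly one. Partition $[-1,1]$ so finely that each closed subinterval meeting $T$ is mapped into the neighborhood $V$ of some extremal slice. Apply Lemma \ref{l:box} on these subintervals. Afterwards, $T$ is finite. Now apply the lemma once more, on disjoint small intervals centered at the points of $T$. The ends of these intervals are not in $T$. So, in the new sweepout, every extremal slice is crossed along its parallel curves.

These changes preserve the homotopy class and optimality, and each slice of energy $W$ is one of the original ones. Give the slices constant speed; this does not change the parallel curves. Lemma \ref{l:tight} now applies with $\lambda=W$: we have (b) at the extremal slices by Lemma \ref{l:par}, and (a) at the other slices of energy $W$. The resulting sweepout has the stated properties, as in the proof of Theorem \ref{t:gen}.

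For sharpness, consider the unit sphere, where $W=2\pi$. Suppose that the slices of a sweepout in the Birkhoff class are smooth and satisfy $E_2\le C(2\pi-E)$. Their energies fill out $[0,2\pi]$. Take slices with $E<2\pi$ and $E\to2\pi$. Their speeds $v$ tend uniformly to one, since $|v'|\le|\tau|$. If $k_g$ is the geodesic curvature, then $|\tau|\ge v^2|k_g|$. Fenchel's theorem, that a closed curve in $\RR^3$ has total curvature at least $2\pi$, and Cauchy--Schwarz give
\[
4\pi^2\le\Bigl(\int v\sqrt{1+k_g^2}\;d\theta\Bigr)^2\le2\pi\Bigl(E+\frac{E_2}{\min v^2}\Bigr)\,.
\]
Thus $E_2\ge(1-o(1))(2\pi-E)$, and $C\ge1=KW/2\pi$.
\end{proof}

\section{A width that is not attained}\label{s:ex}

Let $M_0=\{(\rho(h)\,\omega,h)\mid\omega\in\Sp^{n-1},\ |h|\le9\}\subset\RR^n\times\RR$ be a smooth convex capped cylinder, with $\rho\le1$, $\rho=1$ on $[-7,7]$ and $\rho(\pm9)=0$. Let $g_0$ be its metric. We call $h$ the height.

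\begin{Thm}\label{t:ex}
For every $n\ge3$ there are smooth metrics $g$ on the $n$-sphere $M_0$, conformal to $g_0$ and arbitrarily close to it in $C^\infty$, for which the Birkhoff class has width $2\pi$ and contains no optimal sweepout.
\end{Thm}

The horizontal great circles of the cylinder have index $n-2=k-1$ and nullity $2n-3$, so they fall outside Theorem \ref{t:attain}(i). We will lengthen all of them except for a family parametrized by a solenoid.

\subsection{The metric}

The triadic solenoid is the compact connected space of sequences $(w_0,w_1,\dots)$ of unit complex numbers with $w_{m+1}^3=w_m$. Map it to $\RR^2\times\RR$, with coordinates $(y_1,y_2,h)$, by
\begin{equation}\label{e:sol}
h+iy_1=(2+\operatorname{Re}\zeta)\,w_0\,,\qquad y_2=\operatorname{Im}\zeta\,,\qquad\text{where }\zeta=w_0\sum_{m\ge1}100^{-m}w_m\,.
\end{equation}
This is an embedding. Indeed, the image point determines $w_0$ and $\zeta$, and two sequences that first differ at an index $m\ge1$ have $|w_m-w_m'|=\sqrt3$, which dominates the remaining terms.

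The unique highest and lowest points of the image are $y=0$, $h=\pm(2+\frac1{99})$. They correspond to the constant sequences $w_m=\pm1$. Attach vertical segments joining these points to $(0,\pm4)$, and call the resulting compact connected set $Z$. Setting $w_m=\pm1$ on the segments, we get continuous functions $w_m:Z\to\Sp^1$ with
\begin{equation}\label{e:w}
w_m^{3^m}=w_0\,,\qquad w_m=\pm1\ \text{ where }\pm h\ge5/2\,.
\end{equation}

For $y\in\RR^2$, let $C_y\subset\Sp^2\subset\Sp^{n-1}$ be the great circle orthogonal to $(y,1)\in\RR^3$. Define the closed set
\[
A=\bigcup_{(y,h)\in Z}\bigl(C_y\times\{h\}\bigr)\ \cup\ \bigl(M_0\cap\{|h|\ge4\}\bigr)\,.
\]
The next lemma is proven in Appendix \ref{a:sol}.

\begin{Lem}\label{l:circ}
If $|h|\le3$ and $C\subset\Sp^{n-1}$ is a great circle with $C\times\{h\}\subset A$, then $C=C_y$ for a unique $y$, and $(y,h)\in Z$.
\end{Lem}

Choose a smooth function on $M_0$ whose zero set is exactly $A$, and let $\phi$ be a small positive multiple of its square. We may assume that $\phi\le\frac14\dist_{\RR^{n+1}}^2(\cdot,A)$. Set $g=(1+\phi)\,g_0$.

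\subsection{Almost optimal sweepouts}

\begin{Lem}\label{l:up}
The Birkhoff class of $g$ has width at most $2\pi$.
\end{Lem}

\begin{proof}
Since $Z$ is connected, for each $\delta>0$ there is a path from $(0,-4)$ to $(0,4)$ in the $\delta$-neighborhood of $Z$. Prolong it vertically to a path $(y(s),h(s))$, $s\in[-1,1]$, from $(0,-9)$ to $(0,9)$. Choose rotations $R_y\in SO(3)\subset SO(n)$, smooth in $y$, with $R_0$ the identity and $R_yC_0=C_y$. For $(s,x)\in[-1,1]\times B^{n-2}$, put
\[
\sigma_{s,x}(\theta)=\Bigl(\rho(h(s))\,R_{y(s)}\bigl(\sqrt{1-|x|^2}\,e^{i\theta},\,x\bigr),\ h(s)\Bigr)\,.
\]
Straightening the path deforms $\sigma$ to the standard sweepout, so $\sigma$ is in the Birkhoff class. Slices with $|h|\ge4$ have energy at most $2\pi$. The others stay within $\sqrt2\,|x|+C\delta$ of $A$, so that $\phi\le|x|^2+C^2\delta^2$ on them. Their energy is at most
\[
2\pi(1-|x|^2)(1+|x|^2+C^2\delta^2)\le2\pi(1+C^2\delta^2)\,.
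\]
Here $C$ does not depend on $\delta$. Let $\delta\to0$.
\end{proof}

\subsection{The obstruction}

Let $L=\{0\}\times[-3,3]\subset\RR^n\times\RR$, a segment of the axis of $M_0$.

\begin{Lem}\label{l:top}
Let $\Phi$ be a continuous map from a closed $(n+1)$-ball to $\RR^n\times\RR$. Suppose that the image of the boundary misses $L$, and that $\Phi$ has odd degree at the points of $L$. Then there is no continuous map $\Pi:\Phi^{-1}(L)\to Z$ with $h\circ\Pi=h\circ\Phi$.
\end{Lem}

\begin{proof}
Suppose that $\Pi$ exists, and put $S=\Phi^{-1}(L)$. By \eqref{e:w} and Tietze's theorem, $w_m\circ\Pi$ extends to a continuous function $\hat w_m:O_m\to\Sp^1$ on an open neighborhood $O_m$ of $S$, with $\hat w_m=\pm1$ where $\pm h\circ\Phi\ge5/2$. Shrink the $O_m$ so that $O_m\subset O_0$ and $\hat w_m^{3^m}/\hat w_0\ne-1$ on $O_m$.

Take smooth maps $\Phi_j$ converging uniformly to $\Phi$ and transverse to $L$ and to its endpoints. For large $j$, the set $\Gamma_j=\Phi_j^{-1}(L)$ is a compact oriented $1$-manifold in the interior of the ball. It has an odd number of boundary points over each end of $L$. Hence an odd number of its components are arcs from one end to the other.

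Fix $m$. For large $j$, we have $\Gamma_j\subset O_m$ and $\hat w_m=\pm1$ at the boundary points over $(0,\pm3)$. Let $a_m(j)$ be the total change of the argument of $\hat w_m$ along $\Gamma_j$. An arc from one end to the other contributes an odd multiple of $\pi$, and any other component contributes an even multiple. So $|a_m(j)|\ge\pi$. The function $\hat w_m^{3^m}/\hat w_0$ has a continuous argument on $O_m$ that vanishes on $\partial\Gamma_j$. Therefore
\[
|a_0(j)|=3^m|a_m(j)|\ge3^m\pi\,.
\]
As $m$ was arbitrary, $|a_0(j)|\to\infty$.

On the other hand, for large $j$ and $j'$ there is a smooth transverse homotopy from $\Phi_j$ to $\Phi_{j'}$ that stays uniformly close to $\Phi$. The preimage of $L$ under it is a compact oriented surface in $O_0\times[0,1]$. Its boundary consists of $\Gamma_{j'}-\Gamma_j$ and of curves on which $\hat w_0$ is constant. Thus $a_0(j)=a_0(j')$, which is a contradiction.
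\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ex}]
By Lemma \ref{l:up}, it suffices to show that no sweepout $\sigma$ of degree one has all of its $g$-energies at most $2\pi$. Suppose that one does. We may assume that its slices have constant $g$-speed, and hence Euclidean speed at most one. Cone each slice to its average $\bar\sigma_t\in\RR^{n+1}$, by setting
\[
\Phi:B^2\times B^{n-1}\to\RR^{n+1}\,,\qquad\Phi(re^{i\theta},t)=r\,\sigma_t(\theta)+(1-r)\,\bar\sigma_t\,.
\]
The boundary of $B^2\times B^{n-1}$ is mapped to $M_0$ with degree $\pm1$. So $\Phi$ has degree $\pm1$ at the points of $L$.

Suppose that $\Phi(re^{i\theta},t)=(0,h)\in L$. Then $\sigma_t$ has a point at height $h$. Its length is at most $2\pi$, so it lies in the cylindrical part of $M_0$. Let $u:\Sp^1\to\Sp^{n-1}$ be its $\RR^n$ component, and $\bar u$ the average of $u$. The speed of $u$ is at most one, so $\langle u(\theta),u(\theta+s)\rangle\ge\cos s$ for $|s|\le\pi$. Averaging over $s$ gives $\langle u(\theta),\bar u\rangle\ge0$. Taking the inner product of $r\,u(\theta)+(1-r)\,\bar u=0$ with $u(\theta)$, we conclude that $r=0$ and $\bar u=0$. Wirtinger's inequality now gives
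\[
2\pi=\int|u|^2\le\int|u'|^2\le E_{g_0}(\sigma_t)\le E_g(\sigma_t)\le2\pi\,.
\]
Equality holds throughout. So $u$ is a unit speed great circle, $\sigma_t$ has constant height $h$, and $\phi$ vanishes along $\sigma_t$.

By Lemma \ref{l:circ}, $\sigma_t$ traces out $C_y\times\{h\}$ for a unique $(y,h)\in Z$. This point depends continuously on the slice, since $(y,1)$ is parallel to $u(0)\times u(\pi/2)$. We have thus defined a height preserving continuous map $\Phi^{-1}(L)\to Z$, contrary to Lemma \ref{l:top}.
\end{proof}

\section{Establishing Properties (1) and (2)}\label{s:prop}

We use the notation of \eqref{e:split}. All of the deformations change only $p=(x,y,z)$ and keep it in the ball $D$. Linear interpolation in $p$ therefore shows that they preserve $\Omega$.

\subsection{Nullity at most one}

We prove (1) when $\nu=1$. For $\nu=0$, omit the variable $y$.

After shrinking $r$, each of the two sides $y\ge0$ and $y\le0$ is of one of two types. A side is \emph{open} if $f\le0$ on it for $|y|\le r$. It is \emph{blocked} if $f$ takes positive values on it arbitrarily close to $0$. Put $\rho=r/10$ and choose $y_-\le0\le y_+$ as follows. On an open side, $y_\pm=0$. On a blocked side, $f(y_\pm)>0$, and $y_\pm$ is so small that $|y|\le\rho$ and $|f(y)|\le\rho^2$ on $J=[y_-,y_+]$. If some element of $\ZZ_m$ reverses $y$, then $f$ is even, and we take $y_-=-y_+$. Fix $\beta\in(0,\rho)$ with $f(y_\pm)>5\beta^2$ on each blocked side.

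Let $\chi(|p|)$ and $b(|x|)$ be continuous functions with values in $[0,1]$ such that
\begin{itemize}
\item $\chi=1$ for $|p|\le r$, and $\chi=0$ for $|p|\ge2r$;
\item $b=0$ for $|x|\le\beta$, and $b=1$ for $|x|\ge2\beta$.
\end{itemize}
On the set $\{F<\beta^2\}$, define $\Psi(x,y,z)=(\tilde x,\tilde y,\tilde z)$ by
\begin{equation}
\tilde x=x+\frac{\chi\,\rho\,x}{\max(|x|,\beta)}\,,\qquad
\tilde y=\begin{cases}b\,y&\text{if }y\in J,\\ y&\text{if }y\notin J,\end{cases}\qquad
\tilde z=(1-\chi)\,z\,.
\end{equation}
At a blocked endpoint $y_\pm$, the inequality $F<\beta^2$ forces $|x|>2\beta$, so that $b=1$. Hence $\Psi$ is continuous. If $\tilde y\ne y$, then $|x|<2\beta$, $|y|\le\rho$ and $|z|^2<5\beta^2+\rho^2$, so $|p|^2<11\rho^2<r^2$. In particular, $\Psi$ is the identity for $|p|\ge2r$. It is also equivariant. So it defines a continuous map from $\{E<W+\beta^2\}$ to $\Lambda$ that is the identity off the tube.

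Let $U$ be the part of the tube where $|p|<r$ and where, in addition, $y<y_+$ if the positive side is blocked and $y>y_-$ if the negative side is blocked. This is an open neighborhood of $c$.

On $U$ we have $\tilde z=0$, and we claim that $F\circ\Psi\le0$. There are three cases:
\begin{itemize}
\item If $y\notin J$, then $y$ is on an open side, so $f(\tilde y)=f(y)\le0$.
\item If $y\in J$ and $|x|\le\beta$, then $\tilde y=0$.
\item If $y\in J$ and $|x|\ge\beta$, then $|\tilde x|^2\ge\rho^2\ge f(\tilde y)$.
\end{itemize}

Outside $U$ we have $\tilde y=y$. There $\Psi$ does not increase the energy, and it fixes the points with $x=0$ and $z=0$. In particular, it fixes the compact set $\cG\setminus U$.

If the high slices of $\sigma$ are within a small $\delta$ of $\cG$, then $\tilde\sigma=\Psi\circ\sigma$ is defined. Its high slices are images of high slices of $\sigma$ outside $U$. These are as close as we like to $\cG\setminus U$ when $\delta$ is small, so $\Psi$ moves them by less than $\eta$. This proves (1) in this case.

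\subsection{Index at least $k$}\label{ss:index}

Suppose that $i\ge k$, and use the coordinates $(\theta,p)$ near $c$. Let $\chi:\Lambda\to[0,1]$ be continuous and equal to one on an open neighborhood $U$ of $c$. Take its closed support to lie in the coordinate neighborhood and in $\{|p|\le2r\}$. We may assume that $\eta<\min(1,r/3)$. It suffices to prove (1) with $C\eta$ in place of $\eta$, where $C$ depends only on the coordinates.

On the open set $O=\{t\mid\chi(\sigma_t)>0\}$, let $p(t)=(x(t),y(t),z(t))$ be the coordinates of $\sigma_t$, and put $\ell(t)=\eta\,\chi(\sigma_t)$. Choose a locally finite triangulation of $O$ so fine that, on each closed simplex $\Delta$,
\begin{equation}\label{e:fine}
\operatorname{diam}p(\Delta)\le\tfrac1{100}\min_\Delta\ell^2\,,\qquad\max_\Delta\ell\le2\min_\Delta\ell\,,\qquad\operatorname{diam}\sigma(\Delta)\le\eta\,.
\end{equation}
Call a simplex \emph{singular} if $x$ has a zero on it. The other simplices form a subcomplex, on which we set $v=x/|x|$. Since $\Sp^{i-1}$ is $(k-2)$-connected, $v$ extends to a map $Y\to\Sp^{i-1}$, where $Y$ is the union of this subcomplex and the $(k-1)$-skeleton.

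On $Y$, put $\tilde p=p+\ell v$, where $v$ is viewed as a vector in the $x$ factor. At each point of $Y$, either $v=x/|x|$ or $|x|\le\ell/4$. In both cases $|x+\ell v|^2\ge|x|^2+\ell^2/2$, so
\begin{equation}\label{e:gain}
F(\tilde p)\le F(p)-\ell^2/2\,.
\end{equation}
For small $\delta$, all slices of $\sigma$ have energy below $W+\eta^2/2$. Hence a new slice over $t\in Y$ can be high only if $\sigma_t$ is high and lies outside $U$.

It remains to fill in each singular $k$-simplex $\Delta$. Pick $t_\Delta\in\Delta$ with $x(t_\Delta)=0$, and define $p_\Delta$ as follows. If $\sigma_{t_\Delta}$ is high and lies in $U$, let $p_\Delta$ be the $p$-coordinate of an element of $\cG$ with $|p_\Delta-p(t_\Delta)|\le\eta^2/400$. Such an element exists for small $\delta$, since $\cG$ is compact. Otherwise, let $p_\Delta=p(t_\Delta)$. In either case, the $x$ component of $p_\Delta$ is zero, and \eqref{e:fine} gives $|p-p_\Delta|\le\ell^2/50$ on $\Delta$. Moreover, $F(p_\Delta)>0$ only if $\sigma_{t_\Delta}$ is high and lies outside $U$.

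Write $\Delta$ as the cone of pairs $(t,s)\in\partial\Delta\times[0,2]$, with vertex $s=0$, and set
\[
\tilde p(t,s)=\begin{cases}p_\Delta+s\,\ell(t)\,v(t)&\text{for }0\le s\le1\,,\\ p_\Delta+(s-1)(p(t)-p_\Delta)+\ell(t)\,v(t)&\text{for }1\le s\le2\,.\end{cases}
\]
This agrees with the earlier definition on $\partial\Delta$. For $s\le1$ we have $F(\tilde p)=F(p_\Delta)-s^2\ell^2$. For $s\ge1$, the Lipschitz bound on $F$ gives $F(\tilde p)\le F(p_\Delta)-\ell^2+\ell^2/50$. So a new slice over $\Delta$ can be high only if $\sigma_{t_\Delta}$ is high and lies outside $U$.

On all of $O$ we have $|\tilde p-p|\le3\ell$. Therefore the new slices, with $\theta$ unchanged, fit together continuously with the old ones over $\cP\setminus O$. They give $\tilde\sigma\in\Omega$, and each slice has moved by at most $C\eta$. Together with the last bound in \eqref{e:fine}, this completes the proof of (1).

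\subsection{Index greater than $k$}

If $i>k$, then the map $v$ of subsection \ref{ss:index} extends to all of $O$. Thus $\tilde p=p+\ell v$ satisfies \eqref{e:gain} everywhere, for any sweepout. This deformation strictly lowers the energy of each slice with $\chi>0$, and it leaves the other slices fixed.

Choose countably many such cutoffs $\chi_j$, so that the sets $\{\chi_j>0\}$ cover the elements of $\cG$ with index greater than $k$. Starting from an optimal $\sigma$, apply the corresponding deformations one after another. Take the sizes $\eta_j$ so small that the displacements have a small finite sum. The sweepouts then converge uniformly to an optimal $\tilde\sigma$ that is close to $\sigma$, and hence homotopic to it. If $E(\tilde\sigma_t)=W$, then no step lowered the energy of this slice. So it was never moved, and $\chi_j(\tilde\sigma_t)=0$ for all $j$. This proves (2).

\appendix

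\section{Constant speed reparametrization}\label{a:rep}

The following fact is standard; cf. \cite{A} and appendix B of \cite{CM}.

\begin{Lem}
Let $\sigma$ be a sweepout, and let $\tilde\sigma_t$ be the constant speed reparametrization of $\sigma_t$ with the same initial point. Then $\tilde\sigma$ is a sweepout homotopic to $\sigma$. Moreover, $E(\tilde\sigma_t)\le E(\sigma_t)$, with equality only if $\tilde\sigma_t=\sigma_t$.
\end{Lem}

\begin{proof}
The last statement is the Cauchy--Schwarz inequality. If $t_j\to t$, then the arclength functions of the $\sigma_{t_j}$ converge uniformly. Hence $\tilde\sigma_{t_j}\to\tilde\sigma_t$ uniformly. The energies converge too, since they are the squares of the lengths divided by $2\pi$. So the convergence is strong in $W^{1,2}$.

Write $\sigma_t=\tilde\sigma_t\circ P_t$, where $P_t$ is the normalized arclength. Then $\tilde\sigma_t((1-s)P_t(\theta)+s\theta)$ is a homotopy through continuous loops. It is constant in $s$, and continuous, where $\sigma_t$ is a point curve. Mollifying in $\theta$ and projecting back to $M$ preserves point curves and turns this into a homotopy of sweepouts.
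\end{proof}

\section{Proof of Lemma \ref{l:circ}}\label{a:sol}

We first show that each level $Z_h=\{y\mid(y,h)\in Z\}$ has one-dimensional Hausdorff measure zero. The vertical segments contribute at most one point.

Truncate the sum in \eqref{e:sol} after $m$ terms, and substitute $w_l=e^{is/3^l}$ for $0\le s\le2\pi\,3^m$. This gives a curve of speed at most $3$ that passes within $100^{-m}$ of every point of the solenoid. Let $h_m(s)$ be its height. The first two derivatives of $h_m(s)-2\cos s$ are bounded by $(7/3)^2/99<1/10$.

Divide the parameter interval into $8\cdot3^m$ intervals of length $\pi/4$. On each of them, either $|h_m'|\ge1$ throughout or $|h_m''|\ge1$ throughout. So each meets the set $\{|h_m-h|\le100^{-m}\}$ in at most two intervals, of length at most $C\,10^{-m}$. Consequently, the level $h$ of the solenoid is covered by $16\cdot3^m$ sets of diameter at most $C'\,10^{-m}$. Letting $m\to\infty$ proves the claim.

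Now let a great circle $C$ be contained in $\bigcup_{y\in Z_h}C_y$. It lies in $\Sp^2$; let $e\in\RR^3$ be a pole of it. If $C\ne C_y$ for all $y\in Z_h$, then $C\cap C_y$ consists of the two points $\pm\,e\times(y,1)/|e\times(y,1)|$. These are locally Lipschitz functions of $y\in Z_h$. So the circles $C_y$ cover only a subset of $C$ of length zero, which is a contradiction. Finally, $y$ is unique because distinct values of $y$ give distinct circles. \qed

\begin{thebibliography}{GM2}

\bibitem[A]{A} D.V. Anosov, Certain homotopies in the space of closed curves, \emph{Math. USSR Izv.} 17 (1981), 423--453.

\bibitem[B]{B} G.D. Birkhoff, Dynamical systems with two degrees of freedom, \emph{Trans. Amer. Math. Soc.} 18 (1917), 199--300.

\bibitem[CC]{CC} E. Calabi and J. Cao, Simple closed geodesics on convex surfaces, \emph{J. Differential Geom.} 36 (1992), 517--549.

\bibitem[CL]{CL} G.R. Chambers and Y. Liokumovich, Optimal sweepouts of a Riemannian $2$-sphere, \emph{J. Eur. Math. Soc.} 21 (2019), 1361--1377.

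\bibitem[CM]{CM} T.H. Colding and W.P. Minicozzi II, Width and mean curvature flow, \emph{Geom. Topol.} 12 (2008), 2517--2535, arXiv:0705.3827.

\bibitem[GM1]{GM1} D. Gromoll and W. Meyer, On differentiable functions with isolated critical points, \emph{Topology} 8 (1969), 361--369.

\bibitem[GM2]{GM2} D. Gromoll and W. Meyer, Periodic geodesics on compact Riemannian manifolds, \emph{J. Differential Geom.} 3 (1969), 493--510.

\bibitem[HK]{HK} R. Haslhofer and D. Ketover, Minimal $2$-spheres in $3$-spheres, \emph{Duke Math. J.} 168 (2019), 1929--1975, arXiv:1708.06567.

\bibitem[H]{H} H. Hofer, A note on the topological degree at a critical point of mountainpass-type, \emph{Proc. Amer. Math. Soc.} 90 (1984), 309--315.

\bibitem[K]{K} W. Klingenberg, Lectures on closed geodesics, Springer, 1978.

\bibitem[LS]{LS} A.C. Lazer and S. Solimini, Nontrivial solutions of operator equations and Morse indices of critical points of min-max type, \emph{Nonlinear Anal.} 12 (1988), 761--775.

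\bibitem[L]{L} L. Lin, Closed geodesics in Alexandrov spaces of curvature bounded from above, arXiv:0909.4981.

\bibitem[LW]{LW} L. Lin and L. Wang, Existence of good sweepouts on closed manifolds, \emph{Proc. Amer. Math. Soc.} 138 (2010), 4081--4088, arXiv:0907.2724.

\bibitem[Lo]{Lo} S. \L ojasiewicz, Triangulation of semi-analytic sets, \emph{Ann. Scuola Norm. Sup. Pisa} 18 (1964), 449--474.

\bibitem[St]{St} N.E. Steenrod, Regular cycles of compact metric spaces, \emph{Ann. of Math.} 41 (1940), 833--851.

\end{thebibliography}

\end{document}
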